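\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\shat}{\hat s}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\nopagebreak\bigskip}
\newcommand{\subsect}[1]{\bigskip\leftline{\bf #1}\nopagebreak\bigskip}
\begin{document}

\centerline{\bf FORWARD-BACKWARD ASYMMETRIES OF LEPTON PAIRS}
\centerline{\bf WITH UNKNOWN PARTON DISTRIBUTIONS}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{0.4in}

\centerline{\bf ABSTRACT}
\medskip
\begin{quote}
The forward-backward asymmetry of hadronically produced lepton pairs is an
average over quark flavors and directions, with weights ordinarily taken from
parton distribution fits. We show that in principle no such input is needed.
For generic parton distributions, the forward and backward cross sections at
one $pp$ or $p\bar p$ energy, as functions of pair mass and rapidity, determine
the undiluted asymmetry of every quark flavor at every mass observed, up to one
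overall choice of labels. They also determine each parton-level cross section
up to a constant times a power of the mass. Neither the distributions nor the
amplitudes are parametrized. The result holds to all orders in $\alpha_s$, at
leading power in the pair's transverse momentum. For gauge boson exchange and
contact interactions the asymmetries follow from an eigenvalue problem for
weighted event counts.
\end{quote}

\sect{I. INTRODUCTION}

Well above the $Z$, about four out of five negative leptons in
$q\bar q\to\ell^-\ell^+$ follow the direction of the quark. A new neutral boson
changes this fraction, and changes it differently for $u$ and $d$ quarks
\cite{LRR,offpk}. Rosner \cite{Rosner} calculated the parton-level asymmetries
$A_{FB}^u$ and $A_{FB}^d$ as functions of pair mass for the extra $Z$'s of
E$_6$, showed that they distinguish among these bosons, and estimated the
effects of compositeness.

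An experiment does not see those curves. It sums over flavors, and in $pp$
collisions it must guess the quark direction from the boost of the pair
\cite{Dittmar}. Methods for extracting $Z'$ couplings \cite{ACL,PQ} undo these
averages with parton distributions obtained elsewhere. That step has become an
obstacle. Ball {\it et al.}\ \cite{Ball} found that even the sign of the
standard model asymmetry at several TeV depends on poorly known features of the
distributions at large $x$. Hammou {\it et al.}\ \cite{Hide} exhibited new
interactions which a fit of the distributions can absorb. The remedies
developed so far fit the proton and the short-distance physics together
\cite{Yang,Cole,MM}. They use a model with finitely many parameters for the
amplitudes, and outside information on the proton.

Here we ask what the lepton pairs determine when both the distributions and the
amplitudes are unknown functions. We find that the only exact ambiguities, for
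generic distributions, are a relabeling of the partons and a power-law
rescaling which cancels in every asymmetry. The curves of Ref.~\cite{Rosner}
are therefore fixed by the hadronic data alone. To our knowledge this has not
been shown before. It is a statement about exactly known cross sections. We
also give estimators and their statistical errors, but we do not forecast
limits for a particular experiment.

Section II sets out the cross section and its ambiguities. The uniqueness
result is stated and proved in Sec.~III, and explicit formulas follow in
Sec.~IV. Section V applies the result to extra $Z$'s and compositeness, and
Sec.~VI summarizes.

\sect{II. THE CROSS SECTION AND ITS UNKNOWNS}

\subsect{A. Parton-level amplitudes}

In the notation of Ref.~\cite{Rosner}, the amplitude for a quark of helicity
$i$ and charge $Q$ to produce a lepton of helicity $j$ is
\begin{equation}\label{amp}
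A_{ij}=-Qe^2+\sum_V\frac{\shat\,C_i^V(q)\,C_j^V(\ell)}
{\shat-M_V^2+iM_V\Gamma_V}+\shat\,\epsilon_{ij}~~.
\end{equation}
The sum runs over the $Z$ and any extra bosons, and the real constants
$\epsilon_{ij}$ describe contact interactions. With
$S\equiv|A_{LL}|^2+|A_{RR}|^2$ and $D\equiv|A_{LR}|^2+|A_{RL}|^2$, the
color-averaged forward and backward cross sections are
\begin{equation}\label{born}
h_q^F=\frac{7S+D}{1152\pi\shat}~~,\qquad h_q^B=\frac{S+7D}{1152\pi\shat}~~.
\end{equation}
The subscript names the parton supplied by the first beam, and ``forward''
always refers to that beam. Thus $h_{\bar q}^{F,B}=h_q^{B,F}$. We seek
\begin{equation}\label{afb}
A_{FB}^a\equiv\frac{h_a^F-h_a^B}{h_a^F+h_a^B}~~,\qquad
a=u,\bar u,d,\bar d,\ldots
\end{equation}
The special form (\ref{amp}) will not be needed until Sec.~IV.

\subsect{B. Hadronic cross sections}

For a pair of mass $M$ and rapidity $y$, define
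$x_{1,2}=(M/\sqrt s)e^{\pm y}$ and $\tau=x_1x_2=\shat/s$. Let $\eta=F,B$
label the sign of $\cos\theta^*$ in the Collins--Soper frame \cite{CS}. We
integrate over the lepton azimuth and weight each event by a Bessel function
of the pair's transverse momentum, as in Ref.~\cite{Bessel}:
\begin{equation}
W^\eta(x_1,x_2)\equiv\int d^2q_T\,J_0(bq_T)\,
\frac{d\sigma^\eta}{dx_1\,dx_2\,d^2q_T}~~.
\end{equation}
A single fixed length $b\gg1/M$ is used throughout.

Our one input from QCD is transverse-momentum factorization \cite{CSS}, whose
form for the lepton angular distribution is given in Ref.~\cite{ang}. To all
orders in $\alpha_s$, and up to powers of $1/(bM)$ and of hadronic masses
divided by $M$, it states that
\begin{equation}\label{tmd}
W^\eta=\sum_a h_a^\eta(\tau;\mu)\,f_{a/1}(x_1,b;\mu,\zeta_1)\,
f_{\bar a/2}(x_2,b;\mu,\zeta_2)~~,\qquad\zeta_1\zeta_2=M^4~~.
\end{equation}
There is no convolution in $x_1$ or $x_2$. The functions $h_a^\eta$ are those
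of Eq.~(\ref{born}) with hard virtual corrections included. The nonsinglet
corrections multiply them all by one factor, which cancels in
Eq.~(\ref{afb}). Singlet quark loops, starting at order $\alpha_s^2$, are
counted as part of the parton-level asymmetry. We suppose that the data have
been corrected for acceptance, QED radiation, and backgrounds, including
$\gamma\gamma\to\ell^-\ell^+$.

Now use the same $\mu$ at all masses, and choose $\zeta_1=x_1^2s$ and
$\zeta_2=x_2^2s$. At a given collider energy each distribution then depends on
one variable only, so that
\begin{equation}\label{main}
W^\eta(x_1,x_2)=\sum_{a=1}^r f_a(x_1)\,g_a(x_2)\,h_a^\eta(x_1x_2)~~.
\end{equation}
This has the form of the parton model with exact scaling. For five flavors
$r=10$. If a flavor is assumed to have identical quark and antiquark
distributions, its two terms are merged into one with zero asymmetry. We shall
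not need the relation between $g_a$ and $f_a$, so $pp$ and $p\bar p$
collisions can be treated together.

\subsect{C. Unavoidable ambiguities}

Two operations leave Eq.~(\ref{main}) unchanged. The first is a renumbering of
the terms, which includes $q\leftrightarrow\bar q$. The second is
\begin{equation}\label{gauge}
h_a^\eta\to N_a\tau^{\kappa_a}h_a^\eta~~,\qquad
f_a\to N_a^{-1/2}x_1^{-\kappa_a}f_a~~,\qquad
g_a\to N_a^{-1/2}x_2^{-\kappa_a}g_a~~.
\end{equation}
A change of $\mu$ is an example of (\ref{gauge}), since $d\ln h/d\ln\mu$ is
linear in $\ln\shat$.

Special distributions allow more freedom. If $f_a(x)=g_a(x)=x^{-p_a}$, for
instance, $W^\eta$ is independent of rapidity and the flavors cannot be
separated at all. Some condition excluding such cases is necessary.

\subsect{D. Present analyses and available range}

The dependence of the asymmetry on mass and rapidity is already used to reduce
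the uncertainty due to parton distributions \cite{Bodek}. The work closest in
aim to ours is that of Yang {\it et al.}\ \cite{Yang}. They fit $\sin^2\theta_W$
together with the mass-averaged weights of $A_{FB}^u$ and $A_{FB}^d$. The
asymmetries are given their standard model form, and the mass dependence of the
weights is taken from existing distributions. At high mass, Cole {\it et al.}\
\cite{Cole} recover an injected signal in joint fits of distributions and
operator coefficients. Marzocca and Morales-Alvarado \cite{MM} vary the
distributions within the errors of an earlier fit. They find that projected
intervals for contact terms can more than double, and that angular information
reduces the degeneracy.

We shall use the data in a {\it window} $x_1\in I_1$, $x_2\in I_2$, where $I_1$
and $I_2$ are any closed intervals of nonzero length in $(0,1)$. At
$\sqrt s=13.6$ TeV, the choice $I_1=I_2=[0.005,0.4]$ covers masses from 68 GeV
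to 5.4 TeV with $|y|<2.2$. The rapidity dependence is essential, since a
function of mass alone could always be ascribed to the $h_a^\eta$.

\sect{III. UNIQUENESS OF THE PARTON-LEVEL ASYMMETRIES}

\subsect{A. Statement}

Write $x$ for $x_1$ and $z$ for $x_2$. A {\it description} of the data is a set
of functions satisfying Eq.~(\ref{main}) in the window, with the $h_a^\eta$
continuous and positive. The distributions may be any real functions. Let
$(f,g,h)$ be the true description, and let $(\tilde f,\tilde g,\tilde h)$ be
another with the same $r$. We assume {\it either} of the following conditions.
Neither restricts $\tilde f$ or $\tilde g$.

\medskip
{\it Condition 1 (analytic amplitudes).} The $h_a^\eta$ and $\tilde h_a^\eta$
extend to real-analytic functions on the closed interval from the lowest $\tau$
in the window to $\tau=1$. The $f_a$ are linearly independent over the field
$K_1$ of real functions meromorphic near the segment $[\min I_1,1]$. The $g_a$
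are linearly independent over the corresponding field $K_2$. (Functions on
$I_1$ or $I_2$ which differ at finitely many points are identified here.)
\medskip

The amplitudes (\ref{amp}) with nonzero widths have the required analyticity.
The independence holds, for example, if the $f_a$ are analytic for $0<x<1$ and
behave at the endpoint as $(1-x)^{p_a}$ times powers of logarithms, with no two
$p_a$ differing by an integer. Indeed, a relation $\sum_ak_af_a=0$ with
$k_a\in K_1$ would continue up to $x=1$. Each nonzero $k_a$ behaves there as an
integer power of $1-x$, so one term would dominate all the others.

\medskip
{\it Condition 2 (arbitrary amplitudes).} Let $X_1$ consist of the rational
numbers inside $I_1$, and $X_2$ of the rational multiples of $\sqrt2$ inside
$I_2$. Let $k_0$ be the field generated by the numbers $h_a^\eta(xz)$ with
$x\in X_1$, $z\in X_2$. The numbers $f_a(x)$ and $g_a(z)$ at these points are
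algebraically independent over $k_0$. That is, they satisfy no nontrivial
polynomial equation with coefficients in $k_0$.
\medskip

For any given $h$, almost all distributions satisfy Condition 2. To make this
precise, draw them from any ensemble in which every finite set of these values
has a joint probability density. There are countably many polynomials over
$k_0$, and each nonzero one vanishes with probability zero. Hence the condition
holds with probability one. One such ensemble is obtained by multiplying any
nonvanishing proton distributions by $e^{G_a(x)}$, where the $G_a$ are
independent smooth Gaussian processes with covariance proportional to
$e^{-(x-x')^2}$ and arbitrarily small variance. Since $X_1$ and $X_2$ are
disjoint, it does not matter that $f$ and $g$ are built from the same functions.

\medskip
{\it Theorem. Under either condition, the terms of the second description can
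be renumbered so that
\begin{equation}\label{result}
\tilde h_a^\eta(\tau)=N_a\tau^{\kappa_a}h_a^\eta(\tau)
\qquad(a=1,\ldots,r;~~\eta=F,B)
\end{equation}
throughout the window, with constants $N_a>0$ and $\kappa_a$ independent of
$\eta$. In particular, $\tilde A_{FB}^a=A_{FB}^a$ at every mass in the window.}
\medskip

By Sec.~II\,C, no stronger conclusion about the $h_a^\eta$ is possible. The
number of terms must also be specified, since otherwise one could split a term
into two having the same distributions and different asymmetries.

The renumbering is one choice for the whole window. With family universality
there are four curves, $\pm A_{FB}^u$ and $\pm A_{FB}^d$, and they can be named
at any single mass where their values are distinct and known, such as a point
near the $Z$. A reversal of the observed asymmetry caused by the proton, as in
Ref.~\cite{Ball}, is thus distinguishable from a reversal at the parton level.

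The theorem resembles Kruskal's uniqueness theorem for three-index arrays
\cite{Kruskal}, and generic uniqueness results for structured matrix
factorizations \cite{DL}. Kruskal's theorem would apply if $x_1$, $x_2$, and
$\tau$ could be varied independently. Here we have only the surface
$\tau=x_1x_2$, and a separate argument is needed.

\subsect{B. Reduction to a relation between ratios}

Divide each of $I_1$ and $I_2$ into $m$ equal cells. In Secs.~III\,C and
III\,D we shall find, for every $m$, sets $G_1\subset I_1$ and $G_2\subset I_2$
which meet every cell, and invertible matrices $U(x)$, such that
\begin{equation}\label{row}
\tilde g_c(z)\,\tilde h_c^\eta(xz)=\sum_aU_{ca}(x)\,g_a(z)\,h_a^\eta(xz)
\qquad(x\in G_1,~z\in G_2)~~.
\end{equation}
Eliminating $\tilde g_c(z)$ between the equations for $(x,\eta)$ and
$(x',\eta')$ gives
\begin{equation}\label{bracket}
\sum_ag_a(z)\left[U_{ca}(x)\,h_a^\eta(xz)\,\tilde h_c^{\eta'}(x'z)
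-U_{ca}(x')\,h_a^{\eta'}(x'z)\,\tilde h_c^\eta(xz)\right]=0~~.
\end{equation}
We shall also show that each bracket vanishes separately. In terms of the
positive ratios $\rho_{ca}^\eta\equiv\tilde h_c^\eta/h_a^\eta$, this means
\begin{equation}\label{ratio}
U_{ca}(x)\,\rho_{ca}^{\eta'}(x'z)=U_{ca}(x')\,\rho_{ca}^\eta(xz)
\qquad(x,x'\in G_1,~z\in G_2)~~.
\end{equation}

Let us first deduce the theorem from Eq.~(\ref{ratio}). Pick $x_0\in G_1$. Since
$\det U(x_0)\ne0$, there is a permutation $\pi$ with $U_{\pi(a)a}(x_0)\ne0$ for
all $a$. Take $c=\pi(a)$ and drop the subscripts. Equation (\ref{ratio}) with
$x'=x_0$ shows that $U(x)\ne0$ for all $x\in G_1$. With $x'=x$ it then gives
$\rho^F(xz)=\rho^B(xz)\equiv\rho(xz)$. Dividing the equations for two points
$z,z'\in G_2$ gives
\begin{equation}\label{cross}
\rho(xz)\,\rho(x'z')=\rho(xz')\,\rho(x'z)~~.
\end{equation}

Some permutation occurs for infinitely many $m$. For that permutation,
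continuity extends $\rho^F=\rho^B$ and Eq.~(\ref{cross}) to the entire window.
Put $L(t)=\ln\rho(e^t)$, $x'=xe^\delta$, and $z'=ze^\delta$. Then
$L(t+\delta)+L(t-\delta)=2L(t)$ for all $t$ near any interior point and all
small $\delta$. A continuous function with this property is of first degree in
$t$. This is Eq.~(\ref{result}).

\subsect{C. Analytic amplitudes}

Assume Condition 1. Complete the $f_a$ to a basis of the space spanned over
$K_1$ by the $f_a$ and the $\tilde f_c$. Let $E_{ac}\in K_1$ be the coefficient
of $f_a$ in the expansion of $\tilde f_c$. For fixed $z$, the equality of the
two descriptions is a linear relation among the $f_a$ and $\tilde f_c$ with
coefficients in $K_1$. Comparing coefficients of $f_a$, we find
\begin{equation}
g_a(z)\,h_a^\eta(xz)=\sum_cE_{ac}(x)\,\tilde g_c(z)\,\tilde h_c^\eta(xz)~~.
\end{equation}
Let $G_1$ be $I_1$ with the finitely many poles of $E$ removed, and let
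$G_2=I_2$. For fixed $x\in G_1$ and $\eta$, the $r$ functions of $z$ on the left
are linearly independent, because the $g_a$ are independent over $K_2$. Hence
$E(x)$ is invertible, and Eq.~(\ref{row}) holds with $U=E^{-1}$.

Each bracket in Eq.~(\ref{bracket}), as a function of $z$, belongs to $K_2$. The
independence of the $g_a$ forces it to vanish, which proves Eq.~(\ref{ratio}).

\subsect{D. Arbitrary amplitudes}

Assume Condition 2. The difficulty is now that the second description may be
tailored to the true distributions in any way. We limit its freedom by counting
parameters, using the following fact three times.

\medskip
{\it Suppose that the numbers in several disjoint finite blocks, taken together,
are algebraically independent over a field $k$. Let $k'$ be obtained by
adjoining any $p$ numbers to $k$. Then all but at most $p$ of the blocks are
individually algebraically independent over $k'$.}
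\medskip

To prove it, note that adjoining $p$ numbers lowers the transcendence degree of
the union by at most $p$. The degree of the union is at most the sum of the
degrees of the blocks, and every dependent block lowers that sum by at least
one.

{\it (i) Removing the freedom in $\tilde h$.} Choose a finite set
$Y_2\subset X_2$ with more than $mr^2$ points inside each cell, and let $n$ be
its size. Choose a finite set $Y_1\subset X_1$ with more than $rn$ points inside
each cell. Let $\Pi$ be the set of products $xz$ on the grid $Y_1\times Y_2$.
Form $k_1$ by adjoining to $k_0$ the $p=2r|\Pi|$ values of the
$\tilde h_c^\eta$ on $\Pi$.

A shift in rapidity, $(Y_1,Y_2)\to(\gamma Y_1,\gamma^{-1}Y_2)$, leaves $\Pi$
unchanged. Take $p+1$ rational numbers $\gamma$, so close to 1 that no point
leaves its cell. By avoiding finitely many ratios among them, we can make the
copies of $Y_1$ disjoint, and likewise those of $Y_2$. The values of $f$ and $g$
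on each shifted grid form a block. At least one block is independent over $k_1$.
We keep that grid and call it $Y_1\times Y_2$ again.

{\it (ii) Removing the freedom in $\tilde g$ and $\tilde f$.} The blocks
$\{f_1(x),\ldots,f_r(x)\}$, $x\in Y_1$, are jointly independent over the field
generated by $k_1$ and the values of $g$ on $Y_2$. Adjoin to that field the $rn$
values of $\tilde g$ on $Y_2$, obtaining $k_2$. At most $rn$ blocks become
dependent. We can therefore form $G_1$ by choosing one $x$ in each cell whose
block is independent over $k_2$.

For $x\in G_1$, define vectors with $2n$ components, labeled by $z\in Y_2$ and
$\eta$:
\begin{equation}
v_a=\big(g_a(z)\,h_a^\eta(xz)\big)~~,\qquad
\tilde v_c=\big(\tilde g_c(z)\,\tilde h_c^\eta(xz)\big)~~.
\end{equation}
Their components lie in $k_2$, and
$\sum_af_a(x)v_a=\sum_c\tilde f_c(x)\tilde v_c$. If a linear form $\omega$ with
coefficients in $k_2$ annihilates every $\tilde v_c$, then
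$\sum_af_a(x)\,\omega(v_a)=0$, and so every $\omega(v_a)$ vanishes. Thus the
$v_a$ lie in the span of the $\tilde v_c$.

The $v_a$ are linearly independent. Indeed, for $r$ distinct points $z_j\in Y_2$
the minor $\det[g_a(z_j)h_a^F(xz_j)]$ is a nonzero polynomial over $k_0$ in the
independent numbers $g_a(z_j)$, and cannot vanish. There are only $r$ vectors
$\tilde v_c$, so the two spans coincide. This gives Eq.~(\ref{row}), with $U(x)$
invertible, for all $z\in Y_2$.

{\it (iii) Removing the freedom in $U$.} Adjoin to $k_1$ the $mr^2$ numbers
$U_{ca}(x)$, $x\in G_1$, obtaining $k_3$. The blocks $\{g_1(z),\ldots,g_r(z)\}$,
$z\in Y_2$, are jointly independent over $k_1$, so at most $mr^2$ of them are
dependent over $k_3$. Form $G_2$ by choosing one of the remaining points in each
cell. The brackets in Eq.~(\ref{bracket}) lie in $k_3$. For $z\in G_2$ they must
therefore vanish. This proves Eq.~(\ref{ratio}) and completes the proof of the
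theorem.

\medskip
Under Condition 2 the conclusion also applies to sequences of approximate fits.
Suppose that the trial functions are uniformly bounded and equicontinuous, that
the trial $\tilde h$ are bounded away from zero, and that the fitted cross
sections converge to $W^\eta$. By the Arzel\`a--Ascoli theorem, every
subsequence of fits has a uniformly convergent subsequence. Its limit is an
exact description and so obeys Eq.~(\ref{result}). The fitted asymmetries thus
converge uniformly to the true ones, up to labeling. This argument gives no rate
of convergence.

\sect{IV. ASYMMETRIES AS EIGENVALUES}

For the amplitudes (\ref{amp}) the inversion can be made explicit. Neglecting
singlet loops and the running of electroweak couplings, we have
\begin{equation}\label{poly}
h_a^\eta(\tau)=k(\tau)\sum_{n=0}^{d}c_{an}^\eta\,\tau^n~~.
\end{equation}
The common factor $k$ contains $1/\shat$, the QCD correction, and the
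Breit--Wigner denominators. We take it to be known. In the standard model $d=2$,
and with contact terms $d=4$. Far above the $Z$ and far below any new scale one
may take $d=0$.

Let $R$ be the number of terms $(a,n)$ present. Choose $R$ weights
$\phi_i(x_1)$ and $R$ weights $\psi_j(x_2)$, for example bins of any width, and
form the measurable matrices
\begin{equation}
\left.\begin{array}{c}\Sigma_{ij}\\ \Delta_{ij}\end{array}\right\}
=\int dx_1\,dx_2\,\phi_i(x_1)\,\psi_j(x_2)\,\frac{W^F\pm W^B}{k(x_1x_2)}~~.
\end{equation}
Since $\tau^n=x_1^nx_2^n$, they factorize as
\begin{equation}\label{fact}
\Sigma={\cal F}\,{\rm diag}(c^F+c^B)\,{\cal G}^T~~,\qquad
\Delta={\cal F}\,{\rm diag}(c^F-c^B)\,{\cal G}^T~~,
\end{equation}
where ${\cal F}_{i,an}=\int dx\,\phi_ix^nf_a$ and
${\cal G}_{j,an}=\int dx\,\psi_jx^ng_a$. Assume that the functions $x^nf_a$
($n=0,1,2,\ldots$) are linearly independent, that the same holds for the
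$x^ng_a$, and that $c^F_{an}+c^B_{an}\ne0$ for each term present. The weights
can then be chosen to make $\Sigma$ invertible, and
\begin{equation}\label{eig}
\Delta\Sigma^{-1}={\cal F}\;{\rm diag}
\left(\frac{c_{an}^F-c_{an}^B}{c_{an}^F+c_{an}^B}\right){\cal F}^{-1}~~.
\end{equation}
The parton distributions affect only the eigenvectors. The same algebra is used
in three-way factor analysis \cite{Harshman} and to extract energy levels from
lattice correlation matrices \cite{LW}.

For $d=0$ {\it the eigenvalues are the parton-level asymmetries}
$\pm A_{FB}^q$. In the standard model with $d=2$, the eigenvalues with $n=2$ are
the high-energy limits of the asymmetries, with no corrections of order
$M_Z^2/\shat$. For $\sin^2\theta_W=0.231$ these are $\pm0.603$ for each quark of
charge $2/3$ and $\pm0.635$ for each quark of charge $-1/3$.

The eigenvectors supply the mass dependence. Put $T=(W^F+W^B)/k$, and define a
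row vector $t_j(x_1)=\int dx_2\,T\psi_j$ and a column vector
$t'_i(x_2)=\int dx_1\,\phi_iT$. Let $P$ be the spectral projector of
$\Delta\Sigma^{-1}$ for one eigenvalue. Substitution of Eq.~(\ref{fact}) shows
that $t\,\Sigma^{-1}P\,t'$ is the sum of those terms of $T$ which have that
eigenvalue. Suppose that each class of partons with common couplings has an
eigenvalue shared by no other class or power $n$. We then obtain its luminosity
$\sum f_ag_a$, up to a constant times $\tau^n$. With the luminosities known,
Eq.~(\ref{main}) is a linear equation for the coefficients in Eq.~(\ref{poly}),
up to that rescaling. Its solution is unique by the assumed independence.

Two cases with $d=0$ give short formulas. If only $u$ and $d$ quarks contribute,
four bins in each variable suffice:
\begin{equation}
(A_{FB}^u)^2+(A_{FB}^d)^2=\tfrac12\,{\rm Tr}\big[(\Delta\Sigma^{-1})^2\big]~~,
\qquad(A_{FB}^uA_{FB}^d)^2=\frac{\det\Delta}{\det\Sigma}~~.
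\end{equation}
If only one flavor contributes, two bins suffice. In $pp$ collisions with the
same weights for both beams, $\Sigma$ is symmetric and $\Delta$ antisymmetric,
so that $(A_{FB}^q)^2=\Delta_{12}^2/(\Sigma_{12}^2-\Sigma_{11}\Sigma_{22})$. In
the parton model $k\propto1/(x_1x_2)$ can be absorbed into the weights, and this
becomes
\begin{equation}\label{count}
|A_{FB}^q|=\frac{|A_{\rm obs}|}{\sqrt{1-4N_{11}N_{22}/N_{12}^2}}~~.
\end{equation}
Here $N_{11}$ and $N_{22}$ count events with both momentum fractions in the
first or the second bin. The $N_{12}$ events with one in each bin have asymmetry
$A_{\rm obs}$ with respect to the direction of the boost. The denominator is the
dilution factor, obtained by counting, much as a tagging efficiency is obtained
from single and double tags.

The statistical error follows from first-order perturbation theory. Let
$\lambda$ be a simple eigenvalue, and let $l$ and $l'$ be the left and right
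null vectors of $\Delta-\lambda\Sigma$. Then
$\delta\lambda=l^T(\delta\Delta-\lambda\,\delta\Sigma)l'/(l^T\Sigma l')$. Each
event enters with the weight $w=(l\cdot\phi)(l'\cdot\psi)J_0(bq_T)/k$. For a
large number $N$ of events,
\begin{equation}\label{err}
{\rm Var}\,\lambda=\frac{\langle w^2\,({\rm sgn}\cos\theta^*-\lambda)^2\rangle}
{N\langle w\rangle^2}~~.
\end{equation}
For constant $w$ this would be the usual $(1-\lambda^2)/N$. As an arithmetical
example, inserting $(N_{11},N_{12},N_{22})=(16000,10000,1000)$ and
$A_{\rm obs}=0.36$ in Eq.~(\ref{count}) gives $|A_{FB}^q|=0.60\pm0.03$. With
many terms of similar shape, $w$ oscillates and $\langle w\rangle^2$ can be very
much smaller than $\langle w^2\rangle$. Omitted flavors and power corrections
are then amplified as well. We have not evaluated this loss for realistic
distributions.

\sect{V. REMARKS ON EXTRA $Z$'s AND COMPOSITENESS}

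Within the class (\ref{amp}), and in the approximation of Sec.~IV, even the
freedom (\ref{gauge}) disappears once the labels are assigned. The functions $S$
and $D$ are rational in $\shat$, so Eq.~(\ref{result}) extends from the window
to all $\shat>0$. Both functions tend to $2Q^2e^4$ as $\shat\to0$, which forces
$\kappa_a=0$ and $N_a=1$. Exact hadronic data thus contain all the information
on these amplitudes that unpolarized quark beams of known flavor and energy
would provide.

A convenient summary is the slope of the rational function $A_{FB}^q(\shat)$ at
the origin. Let $\delta_q$ be this slope less its standard model value.
Expanding Eq.~(\ref{amp}) to first order in $\shat$ gives
\begin{equation}\label{slope}
\delta_q=\frac{3}{8Qe^2}\left[\sum_{V\ne Z}
\frac{(C_R^V-C_L^V)_q\,(C_R^V-C_L^V)_\ell}{M_V^2+\Gamma_V^2}
-\epsilon_{LL}-\epsilon_{RR}+\epsilon_{LR}+\epsilon_{RL}\right]~~.
\end{equation}

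Consider a single boson $Z'=Z_\psi\cos\theta+Z_\chi\sin\theta$, unmixed with the
$Z$. From Table I of Ref.~\cite{Rosner}, $C_R-C_L$ equals $2g_\theta(A+B)$ for
$u$ quarks and $2g_\theta(A-B)$ for $d$ quarks and charged leptons, where
$A=\cos\theta/(2\sqrt6)$ and $B=\sin\theta/(2\sqrt{10})$. Hence
$-2\delta_u/\delta_d=(A+B)/(A-B)$, or
\begin{equation}\label{theta}
\tan\theta=\sqrt{\frac53}\;\frac{2\delta_u+\delta_d}{2\delta_u-\delta_d}~~.
\end{equation}
The one exception, $\delta_d=0$, occurs only for $A=B$ and so identifies
$\theta=52.24^\circ$. The angle is therefore determined modulo $180^\circ$,
which is only the sign of the $Z'$ field. No values of $g_\theta$, $M_{Z'}$, or
$\Gamma_{Z'}$ need be assumed. As a check, $\delta_u=0$ with $\delta_d\ne0$
gives $\tan\theta=-\sqrt{5/3}$, the boson $Z_I$ which decouples from $u$ quarks.
The value of off-peak asymmetries for identifying a $Z'$ is well known
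\cite{offpk}. What the theorem adds is that the identification survives when the
parton distributions are unknown.

In the composite model considered in Ref.~\cite{Rosner} only $A_{LL}$ is
changed, with $\epsilon_{LL}=-\xi g_Y^2/(2M_V^2)$ and $\xi=\pm1$ at low energy.
Equation (\ref{slope}) gives $\delta_q=3\xi g_Y^2/(16Qe^2M_V^2)$, so both the
sign and the strength of the interaction are fixed. The same holds for the
left-handed triplet of Ref.~\cite{Hide}. Its absorption into the parton
distributions can be only approximate once rapidities and angles are recorded.

\sect{VI. CONCLUSIONS}

We have examined what lepton pairs reveal about $q\bar q\to\ell^-\ell^+$ when no
parton distributions are supplied.

(1) For generic distributions and a given number of flavors, the forward and
backward cross sections in any window of $x_1$ and $x_2$ determine every
parton-level asymmetry in that window, up to one choice of labels. The
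amplitudes may have any continuous dependence on the mass. The only other
freedom is the rescaling (\ref{gauge}). This holds to all orders in $\alpha_s$
at leading power.

(2) For gauge boson exchange and contact terms the inversion reduces to the
eigenvalue problem (\ref{eig}). The resulting asymmetries fix the E$_6$ mixing
angle, or the sign and strength of a left-handed contact interaction.

(3) Dispensing with outside information has a statistical cost, given for the
eigenvalues by Eq.~(\ref{err}). Whether a full flavor separation can compete
with fits such as those of Refs.~\cite{Cole,MM} at attainable luminosities
remains to be settled by a numerical study.

\begin{thebibliography}{99}

\bibitem{LRR} P. Langacker, R. W. Robinett, and J. L. Rosner, Phys. Rev. D
{\bf 30}, 1470 (1984).

\bibitem{offpk} J. L. Rosner, Phys. Rev. D {\bf 35}, 2244 (1987).

\bibitem{Rosner} J. L. Rosner, Phys. Rev. D {\bf 54}, 1078 (1996),
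hep-ph/9512299.

\bibitem{Dittmar} M. Dittmar, Phys. Rev. D {\bf 55}, 161 (1997).

\bibitem{ACL} F. del Aguila, M. Cveti\v{c}, and P. Langacker, Phys. Rev. D
{\bf 48}, R969 (1993).

\bibitem{PQ} F. Petriello and S. Quackenbush, Phys. Rev. D {\bf 77}, 115004
(2008).

\bibitem{Ball} R. D. Ball {\it et al.}, Eur. Phys. J. C {\bf 82}, 1160 (2022),
arXiv:2209.08115.

\bibitem{Hide} E. Hammou {\it et al.}, JHEP {\bf 11}, 090 (2023),
arXiv:2307.10370.

\bibitem{Yang} S. Yang, Y. Fu, M. Liu, L. Han, T.-J. Hou, and C.-P. Yuan,
arXiv:2202.13628.

\bibitem{Cole} E. Cole {\it et al.}, arXiv:2602.20235; E. Hammou,
arXiv:2607.13885.

\bibitem{MM} D. Marzocca and M. Morales-Alvarado, arXiv:2607.07791.

\bibitem{CS} J. C. Collins and D. E. Soper, Phys. Rev. D {\bf 16}, 2219 (1977).

\bibitem{Bessel} D. Boer, L. Gamberg, B. Musch, and A. Prokudin, JHEP {\bf 10},
021 (2011).

\bibitem{CSS} J. C. Collins, D. E. Soper, and G. Sterman, Nucl. Phys.
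{\bf B250}, 199 (1985); J. Collins, {\it Foundations of Perturbative QCD}
(Cambridge University Press, 2011), Chap.~14.

\bibitem{ang} M. A. Ebert, J. K. L. Michel, I. W. Stewart, and F. J. Tackmann,
JHEP {\bf 04}, 102 (2021), arXiv:2006.11382; S. Pilo\~neta and A. Vladimirov,
arXiv:2407.06277.

\bibitem{Bodek} A. Bodek, J. Han, A. Khukhunaishvili, and W. Sakumoto, Eur.
Phys. J. C {\bf 76}, 115 (2016). For a review see A. Bodek, H.-S. Seo, and
U.-K. Yang, arXiv:2611.23924.

\bibitem{Kruskal} J. B. Kruskal, Linear Algebra Appl. {\bf 18}, 95 (1977).

\bibitem{DL} I. Domanov and L. De Lathauwer, arXiv:1601.01173.

\bibitem{Harshman} R. A. Harshman, UCLA Working Papers in Phonetics {\bf 16}, 1
(1970); S. E. Leurgans, R. T. Ross, and R. B. Abel, SIAM J. Matrix Anal. Appl.
{\bf 14}, 1064 (1993).

\bibitem{LW} M. L\"uscher and U. Wolff, Nucl. Phys. {\bf B339}, 222 (1990).

\end{thebibliography}
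\end{document}
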